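\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\sL{\mathcal{L}}
\def\1{\mathbf{1}}
\def\n{\mathbf{n}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Rectilinear stable processes in arbitrary $C^{1,\eta}$ open sets]
{Dirichlet heat kernels of rectilinear stable processes in arbitrary $C^{1,\eta}$ open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the process on $\R^d$, $d\ge2$, whose coordinates are independent symmetric $\alpha$-stable processes. Two-sided estimates for its Dirichlet heat kernel are known in $C^{1,1}$ open sets under a geometric hypothesis that fails even for some smooth convex sets. We remove this hypothesis. We determine the kernel up to multiplicative constants in every bounded $C^{1,\eta}$ open set, $0<\eta\le1$, and give two-sided series bounds in unbounded ones. We also characterize the sets in which the previously known estimate holds. For convex sets and generic smooth sets, our estimate reduces to a finite sum over lattice paths.
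\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S:1}

For the isotropic stable process and bounded times, the Dirichlet heat kernel of a $C^{1,1}$ open set is comparable to the free heat kernel times two boundary factors. This theorem of Chen, Kim and Song \cite{CKS} has been extended to rougher sets and to many jump kernels with a density; see, for instance, \cite{BGR,KK,SW}. When the jumps are confined to lines, the global shape of the set decides which jumps are available, and the answer changes. We study the basic process of this kind.

Let $d\ge2$ and $\alpha\in(0,2)$. The \emph{rectilinear $\alpha$-stable process} $X$ has $d$ independent symmetric $\alpha$-stable coordinates. Its generator is
\[
\sL f(x)=\mathrm{p.v.}\int\big(f(x+w)-f(x)\big)\,\mu(dw),
\]
where $\mu$ is carried by the coordinate axes and equals $c_\alpha|s|^{-1-\alpha}ds$ on each of them. Its transition density satisfies
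\begin{equation}\label{e:p}
p(t,x,y)\asymp t^{-d/\alpha}\prod_{j=1}^d\Big(1+\frac{|x^{(j)}-y^{(j)}|}{t^{1/\alpha}}\Big)^{-1-\alpha}.
\end{equation}
Here $f\asymp g$ means that $C^{-1}g\le f\le Cg$ for a constant $C$. For an open set $D$, let $\tau_D$ be the exit time, $X^D$ the process killed at $\tau_D$, and $p_D$ the transition density of $X^D$. Put $\delta(x)=\delta_D(x):=\dist(x,D^c)$ and
\[
\Psi(t,x):=1\wedge\frac{\delta(x)^{\alpha/2}}{\sqrt t},\qquad
\bar p(t,x,y):=\Psi(t,x)\Psi(t,y)p(t,x,y).
\]

A \emph{chain} with $m$ steps is a sequence $z=(z_0,\dots,z_m)$ in which each step $z_i-z_{i-1}$ is a multiple, possibly zero, of a coordinate vector $e_j$. It is a chain \emph{in} $E$ if all the points $z_i$ belong to $E$. A \emph{direct chain} from $x$ to $y$ makes the $d$ steps $(y^{(j)}-x^{(j)})e_j$ in some order.

Chen, Hu and Zhao \cite[Theorem 1.5]{CHZ} proved that $p_D\le C\bar p$ for bounded times in every $C^{1,1}$ open set. They obtained the reverse inequality, and a large time estimate in bounded sets, under the following hypothesis, where $\gamma\in(0,1]$.

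\begin{itemize}
\item[$\bf(H_\gamma)$] Whenever $\delta(x)\wedge\delta(y)\ge r>0$, some direct chain from $x$ to $y$ lies in $\{\delta\ge\gamma r\}$.
\end{itemize}

They also showed that the reverse inequality fails in some smooth convex sets, and they found the correct bounds for one set made of four rounded squares. Kim and Wang \cite{KW} treated a larger class of jump kernels, again in $C^{1,1}$ sets and with $\bf(H_\gamma)$ for the lower bound. We know of no general two-sided estimate beyond $\bf(H_\gamma)$.

\medskip

Let $\eta\in(0,1]$ and $0<R\le1\le\Lambda$. We call $D$ a \emph{$C^{1,\eta}$ open set with characteristics $(R,\Lambda)$} if, for each $z\in\partial D$, there are orthonormal coordinates centered at $z$ in which $D\cap B(z,R)$ is the part of $B(z,R)$ above the graph of a function $\phi$ with
\[
\phi(0)=0,\qquad\nabla\phi(0)=0,\qquad|\nabla\phi(u)-\nabla\phi(v)|\le\Lambda|u-v|^\eta.
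\]
The set may be unbounded or disconnected. We write $\n(z)$ for the inner unit normal. A constant is \emph{structural} if it depends only on $d,\alpha,\eta,R,\Lambda$.

Our estimate uses two length scales,
\[
L(t):=t^{\beta/\alpha},\qquad \ell(t):=t^{\beta'/\alpha},\qquad\text{where }\ \beta:=\frac1{1+\eta},\quad\beta':=\frac{1+\beta}2 .
\]
Thus $t^{1/\alpha}\ll\ell(t)\ll L(t)$ as $t\to0$. For non-negative kernels $f,g$ that vanish off $D\times D$, set
\[
(f\circledast g)(t,x,y):=\int_0^t\int_D\int_{|w|>\ell(s)}f(s,x,u)\,g(t-s,u+w,y)\,\mu(dw)\,du\,ds .
\]
Define
\begin{equation}\label{e:q}
q_0(t,x,y):=\bar p(t,x,y)\1_{\{|x-y|\le L(t)\}},\qquad q_{n+1}:=q_0\circledast q_n .
\end{equation}
The kernel $q_n$ describes $n$ long jumps separated by local motion. It does not involve $p_D$. By \eqref{e:p}, it is comparable to a finite-dimensional integral of elementary functions of $\delta$ and the coordinates.

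\begin{thm}\label{T:1}
Let $D\subset\R^d$ be a $C^{1,\eta}$ open set.
\begin{enumerate}
\item[\rm(i)] There are structural constants $t_0>0$ and $C_1>1$ such that, for $t\in(0,t_0]$ and $x,y\in D$,
\[
\sum_{n=0}^\infty C_1^{-n-1}q_n(t,x,y)\le p_D(t,x,y)\le\sum_{n=0}^\infty C_1^{n+1}q_n(t,x,y)<\infty .
\]
\item[\rm(ii)] If $D$ is bounded, there are $N\ge0$ and $t_D>0$ such that
\[
p_D(t,x,y)\asymp\sum_{n=0}^Nq_n(t,x,y)\qquad\text{on }(0,t_D]\times D\times D .
\]
\item[\rm(iii)] Suppose that $D$ is bounded and $X^D$ is irreducible, as is the case when $D$ is connected. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\sL$ in $D$. Then, for every $T>0$,
\[
p_D(t,x,y)\asymp e^{-\lambda_1t}\delta(x)^{\alpha/2}\delta(y)^{\alpha/2}\qquad\text{on }[T,\infty)\times D\times D .
\]
\end{enumerate}
The constants in {\rm(ii)} and {\rm(iii)} may depend on $D$, and those in {\rm(iii)} also on $T$.
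\end{thm}

A reducible bounded set splits into finitely many irreducible pieces, and the proof of (iii) applies to each. So the theorem gives the order of $p_D$ at all times in every bounded $C^{1,\eta}$ open set. For general unbounded sets it gives less: the time is at most $t_0$, and the two series have different ratios. See also Remark \ref{R:unb}.

Next we determine exactly when the estimate of \cite{CHZ} holds. The answer is a condition without parameters.

\begin{itemize}
\item[$\bf(H)$] For all $x,y\in D$, some direct chain from $x$ to $y$ lies in $\overline D$.
\end{itemize}

\begin{thm}\label{T:2}
Let $D\subset\R^d$ be a $C^{1,\eta}$ open set, bounded or not, and let $T>0$. Then
\[
p_D\asymp\bar p\quad\text{on }(0,T]\times D\times D
\]
if and only if $D$ satisfies $\bf(H)$. In that case the constants depend only on $d,\alpha,\eta,R,\Lambda,T$.
\end{thm}

In the plane, $\bf(H)$ is equivalent to $\bf(H_\gamma)$ for some $\gamma$ (Remark \ref{R:plane}). In $\R^3$ it is strictly weaker (Example \ref{E:balls}).

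For most bounded sets there is a simpler formula than that of Theorem \ref{T:1}(ii). Write $r=t^{1/\alpha}$. For a chain $z$ with $N$ steps and a set $E$, put
\begin{equation}\label{e:W}
\wt_r(z):=\prod_{i=1}^N\Big(1+\frac{|z_i-z_{i-1}|}r\Big)^{-1-\alpha},\qquad
W^E_{N,A}(t,x,y):=r^{-d}\sum_z\wt_r(z).
\end{equation}
The sum runs over the chains with $N$ steps in $E\cap r\Z^d$ such that $|z_0-x|\vee|z_N-y|\le Ar$. For $\omega\in\{1,\dots,d\}^N$, let $Z_\omega$ be the vector space of chains with $z_i-z_{i-1}\in\R e_{\omega_i}$. The following transversality condition says that chains in $\overline D$ can be pushed into $D$.

\begin{itemize}
\item[$\bf(T)$] For every $N$, every $\omega$ and every chain $z\in Z_\omega$ in $\overline D$, there is $\zeta\in Z_\omega$ such that $\langle\zeta_i,\n(z_i)\rangle>0$ whenever $z_i\in\partial D$.
\end{itemize}

\begin{thm}\label{T:3}
\begin{enumerate}
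\item[\rm(i)] If a bounded $C^{1,\eta}$ open set $D$ satisfies $\bf(T)$, there are $N,A,t_D$ such that
\[
p_D(t,x,y)\asymp\Psi(t,x)\Psi(t,y)\,W^D_{N,A}(t,x,y)\qquad\text{on }(0,t_D]\times D\times D .
\]
\item[\rm(ii)] Every convex $C^{1,\eta}$ open set satisfies $\bf(T)$. If $F\in C^\infty(\R^d)$ tends to $-\infty$ at infinity, then for almost every $c<\max F$ the set $\{F>c\}$ is smooth and satisfies $\bf(T)$.
\end{enumerate}
\end{thm}

Let $m_E(x,y)$ be the least number of steps of a chain in $E$ from $x$ to $y$.

\begin{corollary}\label{C:4}
Let $D$ be a bounded $C^{1,\eta}$ open set with $X^D$ irreducible. If $x,y\in D$ differ in every coordinate, there are $c,C>0$ such that
\[
c\,t^{m_D(x,y)}\le p_D(t,x,y)\le C\,t^{m_{\overline D}(x,y)}\qquad\text{for small }t .
\]
Under $\bf(T)$, the two exponents agree for almost every pair $(x,y)$.
\end{corollary}

At exceptional pairs the order need not be an integer power of $t$. Example \ref{E:strip} exhibits the orders $t^{3+1/\alpha}$ and $t^4\log(1/t)$ in a smooth convex planar set. For jump processes without killing, the link between small time decay and the number of jumps goes back to Ishikawa \cite{Is} and Picard \cite{Pi}.

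\medskip

The Harnack inequality fails for $X$ \cite{BC}, and we do not use one. Our starting point is that, at scale $L(t)$, the boundary is flat up to an error $O(t^{1/\alpha})$. This gives $p_D\asymp\bar p$ for $|x-y|\le L(t)$, whatever the shape of $D$. We then cut each path at its long jumps. Such decompositions are classical \cite{Me} and are a standard tool for upper bounds \cite{BGK}. Here a jump counts as long if it exceeds $\ell(s)$, where $s$ is the time since the previous cut. This moving threshold makes the local estimate usable on every piece of the path, however short, and so yields a matching lower bound.

Section \ref{S:2} collects the facts we quote and proves exit estimates in $C^{1,\eta}$ sets. Theorem \ref{T:1} is proved in Section \ref{S:3}. Theorems \ref{T:2} and \ref{T:3} and Corollary \ref{C:4} are proved in Section \ref{S:4}, and Section \ref{S:5} contains the examples. From now on $D$ is a $C^{1,\eta}$ open set. Unless we say otherwise, $c$ and $C$ are positive structural constants that may change from line to line. We put $V:=1\wedge\delta^{\alpha/2}$, so that
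\[
V\le\Psi(t,\cdot)\le V/\sqrt t\qquad\text{for }t\le1 .
\]

\section{Harmonic measures}\label{S:2}

We use the following results of \cite{CHZ}, numbered as in its arXiv version.

\begin{itemize}
\item[(F1)] For every open set $U$, the kernel $p_U(t,\cdot,\cdot)$ is continuous and symmetric on $U\times U$ and satisfies the Chapman--Kolmogorov equation (Theorems 1.1 and 2.5).
\item[(F2)] $\E_x\tau_{B(y,r)}\le Cr^\alpha$ and $\P_x(\tau_{B(x,r)}\le t)\le Ctr^{-\alpha}$ (Lemmas 2.3 and 4.8).
\item[(F3)] Let $\lambda$ be affine with $\frac12\le|\nabla\lambda|\le2$, and let $b\in(\alpha/2,\alpha)$. On $\{\lambda>0\}$ we have $\sL\lambda_+^{\alpha/2}=0$ and $\sL\lambda_+^b\ge c(d,\alpha,b)\lambda^{b-\alpha}$ (Lemma 3.2).
\item[(F4)] If an open set $U$ satisfies $\bf(H_1)$ and $\delta_U(x)\wedge\delta_U(y)\ge at^{1/\alpha}$, then $p_U(t,x,y)\ge c(d,\alpha,a)\,p(t,x,y)$ (Lemma 4.9).
\item[(F5)] If no chain in $D$ joins $x$ to $y$, then $p_D(\cdot,x,y)=0$. The process $X^D$ is irreducible exactly when all pairs of points are joined by chains in $D$ (Theorems 5.3 and 1.3).
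\end{itemize}

If $z$ is a boundary point nearest to $x\in D$, then $x=z+\delta(x)\n(z)$. There is a structural $r_*\le R$ for which the following hold.

\begin{itemize}
\item[(G1)] Let $z\in\partial D$ and $y\in B(z,R)$. If $\langle y-z,\n(z)\rangle>\Lambda|y-z|^{1+\eta}$, then $y\in D$. If $y\in D$, then $\langle y-z,\n(z)\rangle>-\Lambda|y-z|^{1+\eta}$.
\item[(G2)] If $\delta(u)\wedge\delta(v)\ge a>0$ and $|u-v|\le r_*$, then $u$ and $v$ are joined by a chain in $\{\delta\ge a/4\}$ with at most $C(1+|u-v|/a)$ steps, each of length at most $a$.
\item[(G3)] For $x\in\R^d$, $r\le r_*$ and $\eps\le1$, the set $\{y\in B(x,r):\dist(y,\partial D)\le\eps r\}$ has measure at most $C\eps r^d$.
\end{itemize}

Property (G1) is immediate from the definition. For the other two, work in a chart so small that $|\nabla\phi|\le1$. There the distance to $\partial D$ is within a factor $2$ of the vertical distance to the graph, which gives (G3). For (G2), join $u$ to $v$ by a segment if $\delta(u)\ge2|u-v|$. Otherwise raise both points by $2|u-v|$ and join the raised points. The resulting curve has length at most $5|u-v|$ and lies in $\{\delta\ge a/2\}$. Mark points on it at spacing $a/4$ and connect them by direct chains.

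We now construct barriers. Combining two powers of a defining function is a known method; see \cite{BBC,CHZ}, and \cite{FR,Gr} for general stable operators and boundaries rougher than $C^{1,1}$. We prove the version that we need.

Fix $\theta\in(0,\eta]$ with $(1+\theta)^2<2$ and $b:=(1+\theta)\alpha/2<1$. Fix a continuous function $\chi$ with $\1_{B(0,3/4)}\le\chi\le\1_{B(0,7/8)}$, and let $\psi(y):=|y|^2/(1+|y|^2)$. For a unit vector $\n$ and $a>0$, put
\[
\rho^\pm(y):=\langle y,\n\rangle\pm a|y|^{1+\theta},\qquad h^\pm_\nu:=\chi\,(\rho^\pm)_+^\nu .
\]

\begin{lemma}\label{L:barrier}
There are structural $a,r_0\in(0,1/4]$ such that, for either sign,
\[
\sL h^\pm_b-2|\sL h^\pm_{\alpha/2}|\ge1+\|\sL\psi\|_\infty\qquad\text{on }\{\rho^\pm>0\}\cap B(0,r_0).
\]
\end{lemma}

\begin{proof}
We drop the sign. Since $a\le1/4$, we have $|\nabla\rho-\n|\le1/2$ and $\rho(y)\le2|y|$ in the unit ball. Fix $y\in B(0,1/2)$ with $s:=\rho(y)>0$, and let $\lambda(w):=s+\langle\nabla\rho(y),w\rangle$.

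The gradient of $|\cdot|^{1+\theta}$ is $\theta$-H\"older on $\R^d$, so $|\rho(y+w)-\lambda(w)|\le Ca|w|^{1+\theta}$ for all $w$. If $|w|\le s/4$, the segment $[y,y+w]$ stays at distance at least $s/4$ from $0$. In that case $|\rho(y+w)-\lambda(w)|\le Cas^{\theta-1}|w|^2$, and both $\rho(y+w)$ and $\lambda(w)$ are at least $s/2$.

Let $\nu\in\{\alpha/2,b\}$, so that $\nu<1$ and $(1+\theta)\nu<\alpha$. Splitting the integral at $|w|=s/4$ gives
\[
\int\big|\rho(y+w)_+^\nu-\lambda(w)_+^\nu\big|\,\mu(dw)
\le Cas^{\nu+\theta-\alpha}+Ca^\nu s^{(1+\theta)\nu-\alpha}\le Ca^{\alpha/2}s^{b-\alpha}.
\]
The factor $\chi$ affects only $|w|\ge1/4$, so it changes $\sL\rho_+^\nu(y)$ by at most $C$. By (F3),
\[
\sL h_b(y)-2|\sL h_{\alpha/2}(y)|\ge(c-Ca^{\alpha/2})s^{b-\alpha}-C .
\]
Choose $a$ small, and then $r_0$ small, using $s\le2|y|$ and $b<\alpha$.
\end{proof}

\begin{lemma}\label{L:exit}
There are structural $r_1,\eps_1\in(0,1]$ and $A_1\ge1$ with the following property. Let $x\in D$, $r\le r_1$ and $\tau:=\tau_{D\cap B(x,r)}$. Then
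\begin{equation}\label{e:exit}
r^{-\alpha}\E_x\tau+\P_x(X_\tau\in D)\le C\Psi(r^\alpha,x),
\end{equation}
and there is a stopping time $S$ such that
\begin{equation}\label{e:enter}
\P_x\big(S<\tau_D,\ S\le A_1r^\alpha,\ |X_S-x|\le2r,\ \delta(X_S)\ge\eps_1r\big)\ge c\Psi(r^\alpha,x).
\end{equation}
\end{lemma}

\begin{proof}
We use Dynkin's inequality in the following form. Suppose that $f$ is bounded and continuous on $\R^d$, and that $f$ is $C^2$ with $\sL f\le-k\le0$ in a bounded open set $U\ni x$. Then $\E_xf(X_{\tau_U})+k\E_x\tau_U\le f(x)$. This follows from Dynkin's formula on relatively compact subsets of $U$ and quasi-left continuity.

Take $r_1\le R$ with $\Lambda r_1^\eta\le a$, and rescale so that $r=1$. We will choose $\eps_1\le r_0/2$. If $\delta(x)\ge r_0/2$, use (F2) and $S=0$. Otherwise, put the origin at a boundary point nearest to $x$, so that $x=\delta(x)\n$. By (G1),
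\[
\{\rho^->0\}\subset D\subset\{\rho^+>0\}\qquad\text{within }B(0,1).
\]

Let $\tau':=\tau_{D\cap B(0,r_0)}\le\tau$ and $u:=2h^+_{\alpha/2}-h^+_b+\psi$. Then $u\ge\psi$, and $\sL u\le-1$ in $D\cap B(0,r_0)$. Since $\psi\ge c$ outside $B(0,r_0)$,
\begin{equation}\label{e:exit0}
\E_x\tau'+\P_x(X_{\tau'}\in D)\le Cu(x)\le C\delta(x)^{\alpha/2}.
\end{equation}
The strong Markov property at $\tau'$ and (F2) now give \eqref{e:exit}.

Let $S\le\tau'$ be the exit time from $\{\rho^->0\}\cap B(0,r_0)$. The function $v:=2h^-_{\alpha/2}+h^-_b$ satisfies $\sL v\ge0$ in this set. On $B(0,7/8)$ we have $\delta\ge\rho^-/8$, so $v\le CV$ everywhere. If $v(X_S)>0$, then $X_S\in D$ and $r_0\le|X_S|<1$, and hence $S=\tau'<\tau_D$. Writing $G$ for the event in \eqref{e:enter}, we obtain
\[
c\,\delta(x)^{\alpha/2}\le v(x)\le\E_xv(X_S)\le C\P_x(G)+C\eps_1^{\alpha/2}\P_x(X_{\tau'}\in D)+CA_1^{-1}\E_x\tau' .
\]
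By \eqref{e:exit0}, the last two terms are absorbed on the left if $\eps_1$ is small and $A_1$ is large.
\end{proof}

\section{Dirichlet heat kernel estimates}\label{S:3}

\subsection{Upper bound estimates}

For $\eta=1$ the next bound is \cite[Theorem 1.5(i)]{CHZ}.

\begin{prop}\label{P:upper}
For every $T>0$ there is $C=C(d,\alpha,\eta,R,\Lambda,T)$ such that $p_D\le C\bar p$ on $(0,T]\times D\times D$.
\end{prop}

\begin{proof}
Let $r:=r_1(t/T)^{1/\alpha}$ and $\sigma:=\tau_{D\cap B(x,r)}\wedge(t/2)$. By \eqref{e:exit},
\[
\P_x(\sigma<\tau_D)+t^{-1}\E_x\sigma\le C\Psi(t,x).
\]
For almost every $y$, the strong Markov property gives $p_D(t,x,y)\le\E_x[p(t-\sigma,X_\sigma,y);\sigma<\tau_D]$.

If $|X_\sigma-x|\le2r$, the integrand is at most $Cp(t,x,y)$ by \eqref{e:p}. Otherwise $X$ makes a jump longer than $r$ at time $\sigma$. By the L\'evy system formula, this case contributes at most
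\[
\E_x\int_0^\sigma\int_{|w|>r}p(t-s,X_s+w,y)\,\mu(dw)\,ds\le Ct^{-1}\,\E_x[\sigma]\,p(t,x,y).
\]
For the last inequality, bound $|h|^{-1-\alpha}\1_{\{|h|>r\}}$ by $Ct^{-1}$ times the one-dimensional stable density at time $t$. Then use the one-dimensional semigroup property and \eqref{e:p}.

Thus $p_D(t,x,y)\le C\Psi(t,x)p(t,x,y)$, for all $y$ by continuity. Symmetry and the Chapman--Kolmogorov equation supply the factor $\Psi(t,y)$.
\end{proof}

\subsection{Lower bound estimates}

In a half-space, any two points are joined by a direct chain: one makes the steps that lead away from the boundary first. The next lemma transfers this to $D$.

\begin{lemma}\label{L:flat}
Let $A_2:=26\Lambda$. There is a structural $r_2>0$ such that the following holds. If $r\le r_2$ and $x,y\in D$ satisfy $|x-y|\le r^\beta$, then for some vector $h$ with $|h|\le A_2r$ there is a direct chain from $x+h$ to $y+h$ in $\{\delta\ge r\}$.
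\end{lemma}

\begin{proof}
Choose $r_2$ so that $(A_2+1)r\le r^\beta\le R/5$ for $r\le r_2$. If $\delta(x)>2r^\beta$, take $h=0$.

Otherwise let $z$ be a boundary point nearest to $x$, and call $\langle u-z,\n(z)\rangle$ the height of $u$. Since $(r^\beta)^{1+\eta}=r$, (G1) shows that $x$ and $y$ have heights greater than $-9\Lambda r$. Take $h:=A_2r\,\n(z)$, and make the steps that increase the height first. Every point of this chain has height greater than $17\Lambda r$. A point within distance $r$ of the chain therefore has height greater than $16\Lambda r$, and it lies within $4r^\beta$ of $z$. By (G1) it belongs to $D$.
\end{proof}

\begin{prop}\label{P:chain}
Let $\eps\in(0,1)$ and $m\ge1$. There are $c,t_*>0$, depending only on $\eps$, $m$ and the structural parameters, such that the following holds for $t\le t_*$, $r=t^{1/\alpha}$ and $x,y\in D$. Let $\mathcal F$ be a family of chains with $m$ steps in $\{\delta\ge\eps r\}$, each satisfying $|z_0-x|\vee|z_m-y|\le r/\eps$. Suppose that $\max_i|z_i-z_i'|\ge\eps r$ for distinct $z,z'\in\mathcal F$. Then
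\[
p_D(t,x,y)\ge c\,\Psi(t,x)\Psi(t,y)\,r^{-d}\sum_{z\in\mathcal F}\wt_r(z).
\]
\end{prop}

\begin{proof}
Let $a\in(0,1)$, and let $\xi,\xi'\in\{\delta\ge ar\}$ differ in at most one coordinate. The union $U$ of the open cubes of side $2ar/\sqrt d$ centered at $\xi$ and $\xi'$ lies in $D$. It is a product $\prod_jU_j$ of subsets of $\R$. Hence $\delta_U(u)=\min_j\delta_{U_j}(u^{(j)})$, and $U$ satisfies $\bf(H_1)$. By (F4),
\begin{equation}\label{e:step}
p_D(s,u,v)\ge c(a)\,r^{-d}\Big(1+\frac{|\xi-\xi'|}r\Big)^{-1-\alpha}
\quad\text{if }s\in[at,t]\text{ and }|u-\xi|\vee|v-\xi'|\le\frac{ar}{2\sqrt d}.
\end{equation}
Applying this, with a smaller $a$, along a chain given by (G2), we get
\begin{equation}\label{e:near}
p_D(s,u,v)\ge c(a)\,r^{-d}\quad\text{if }s\in[at,t],\ \ \delta(u)\wedge\delta(v)\ge ar,\ \ |u-v|\le r/a\le r_* .
\end{equation}

Let $t':=t/(m+2)$. Use \eqref{e:enter} with radius $(t'/(2A_1))^{1/\alpha}$, then the strong Markov property at $S$, and then \eqref{e:near}. This gives
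\begin{equation}\label{e:end}
p_D(t',x,u)\ge c\,\Psi(t,x)r^{-d}\quad\text{if }\delta(u)\ge\eps r/2\text{ and }|u-x|\le2r/\eps .
\end{equation}
The same bound holds at $y$.

Now write $p_D(t,x,y)$ as the convolution of $m+2$ kernels $p_D(t',\cdot,\cdot)$. Restrict the $m+1$ intermediate points to the sets $\prod_{i=0}^mB(z_i,\eps r/(2\sqrt d))$, $z\in\mathcal F$. These sets are disjoint. By \eqref{e:step} and \eqref{e:end}, each contributes at least $c\Psi(t,x)\Psi(t,y)r^{-d}\wt_r(z)$.
\end{proof}

For $a>0$, let $\varrho_a(x,y)\in\{1,2,\dots,\infty\}$ be the least $m\ge1$ for which there are points $x=u_0,u_1,\dots,u_m=y$ in $D$ with $|u_i-u_{i-1}|<a$. These points need not form a chain. Fix a structural $r_3\le r_*/8$ with $\Lambda(4r_3)^\eta\le1/(8\sqrt d)$, and write $\varrho:=\varrho_{r_3}$.

\begin{lemma}\label{L:lower}
There are structural $t_1\le1/2$ and $K$ such that, for $t\le t_1$ and $x,y\in D$:
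\begin{enumerate}
\item[\rm(i)] $p_D(t,x,y)\ge c\,q_0(t,x,y)$;
\item[\rm(ii)] $p_D(t,x,y)\ge V(x)V(y)(t/m)^{Km}$ if $m=\varrho(x,y)<\infty$.
\end{enumerate}
If $D$ is bounded, there are $K_D$ and $t_D>0$ such that:
\begin{enumerate}
\item[\rm(iii)] $p_D(t,x,y)\ge V(x)V(y)\,t^{K_D}$ if $t\le t_D$ and $m_D(x,y)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=t^{1/\alpha}$.

(i) Apply Proposition \ref{P:chain} to the single chain $z$ given by Lemma \ref{L:flat}. By \eqref{e:p}, $r^{-d}\wt_r(z)\asymp p(t,x,y)$.

(ii) Assume $r\le r_3/4$. If $\delta(x)\ge r_3$, put $x'=x''=x$. Otherwise let $\n$ be the normal at a boundary point nearest to $x$, choose $e\in\{\pm e_j\}$ with $\langle e,\n\rangle\ge d^{-1/2}$, and put $x':=x+r\n$ and $x'':=x'+r_3e$. By (G1),
\[
\delta(x')\ge r/4,\qquad\delta(x'')\ge r_3/(2\sqrt d).
\]
Suppose that $|x-y|\le5r_3$. Then $|x''-y''|\le r_*$, so (G2) gives a chain $x',x'',\dots,y'',y'$ with a bounded number of steps of bounded length. For small $t$ it lies in $\{\delta\ge r/4\}$. Proposition \ref{P:chain} then yields $p_D(t,x,y)\ge V(x)V(y)t^{K_0}$ for a structural $K_0$ and small $t$.

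In general, take $u_0,\dots,u_m$ as in the definition of $\varrho$. Apply the Chapman--Kolmogorov equation with $m$ equal time steps, and restrict the $i$-th intermediate point to $B(u_i'',r_3/(4\sqrt d))\subset B(u_i,2r_3)$. We get $p_D(t,x,y)\ge c^{m-1}V(x)V(y)(t/m)^{K_0m}$. This gives (ii) with $K=K_0+1$ when $t\le c$.

(iii) Choose finitely many points $a_i\in D$ such that every point of $D$ is within $r_3/2$ of one of them. Let $a_i$ and $a_j$ be such points for $x$ and $y$. By (G2), $m_D(a_i,a_j)<\infty$. Fix one chain in $D$ for each such pair $(a_i,a_j)$. By Proposition \ref{P:chain}, for small $t$ the kernel $p_D(t/3,\cdot,\cdot)$ exceeds a fixed power of $t$ on $B(a_i,r)\times B(a_j,r)$. Combine this with (ii) by the Chapman--Kolmogorov equation.
\end{proof}

\subsection{A renewal expansion}

Define $\bar p_0:=\bar p$ and $\bar p_{n+1}:=\bar p\circledast\bar p_n$, so that $q_n\le\bar p_n$. Let $\bar P_s$ be the operator with kernel $\bar p(s,\cdot,\cdot)$, and put
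\[
J_sf(u):=\int_{|w|>\ell(s)}f(u+w)\,\mu(dw).
\]
The norm of $J_s$ on $L^1$ and on $L^\infty$ is $Cs^{-\beta'}$. Let $\Delta_n$ be the simplex $\{s_0+\dots+s_n=t,\ s_j>0\}$ with the measure $ds=ds_0\cdots ds_{n-1}$. Set $\kappa:=(1-\beta')/2$.

\begin{lemma}\label{L:tail}
For every $A\ge1$ there is $N(A)$ such that, for $N\ge N(A)$ and $t\le1$,
\[
\sum_{n\ge N}A^{n+1}\bar p_n(t,x,y)\le V(x)V(y)(t/N)^{\kappa N/2}.
\]
For $n\ge1$, the function $q_n(t,x,\cdot)$ is bounded and continuous on $D$.
\end{lemma}

\begin{proof}
Let $s\le1$. We have $\bar P_s1\le\Psi(s,\cdot)\le V/\sqrt s$ and $V(u+w)\le V(u)+|w|^{\alpha/2}$. Since $\E_0|X_s|^{\alpha/2}=C\sqrt s$, it follows that
\[
\bar P_sV\le CV,\qquad J_sV\le Cs^{-\beta'}V+Cs^{-\beta'/2},\qquad\text{and hence}\qquad\bar P_sJ_sV\le Cs^{\kappa-1}V .
\]
By definition,
\begin{equation}\label{e:simplex}
\bar p_n(t,x,y)=\int_{\Delta_n}\big(\bar P_{s_0}J_{s_0}\cdots\bar P_{s_{n-1}}J_{s_{n-1}}\bar p(s_n,\cdot,y)\big)(x)\,ds .
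\end{equation}
Let $s_i\ge t/(n+1)$ be the largest of the times, and use $\bar p(s_i,u,v)\le Cs_i^{-1-d/\alpha}V(u)V(v)$. The operators to the left of this factor contribute at most $V(x)\prod_{j<i}Cs_j^{\kappa-1}$. If $i<n$, the function to its right has $L^1$ norm at most
\[
V(y)\,s_n^{-1/2}\prod_{i\le j<n}Cs_j^{-\beta'}.
\]
Both $\beta'$ and $1/2$ are at most $1-\kappa$. So in all cases the integrand in \eqref{e:simplex} is at most
\begin{equation}\label{e:dom}
C^{n+1}V(x)V(y)\,t^{-2-d/\alpha}\prod_{j\ne i}s_j^{\kappa-1}.
\end{equation}
The product has integral $\Gamma(\kappa)^nt^{\kappa n}/\Gamma(1+\kappa n)$ over $\Delta_n$. Hence, for $n\ge1$,
\[
\bar p_n(t,x,y)\le C^{n+1}V(x)V(y)\,t^{-2-d/\alpha}(t/n)^{\kappa n}.
\]
For large $n$ and all $t\le1$ we have $(AC)^{n+1}t^{-2-d/\alpha}(t/n)^{\kappa n/2}\le2^{-n}$. The first assertion follows.

The kernel $q_n$ has a representation like \eqref{e:simplex}. For fixed times its integrand is $\int f(v)q_0(s_n,v,y)\,dv$, where $f\in L^1$ does not depend on $y$. This is continuous in $y$, because $q_0(s_n,v,\cdot)$ is bounded and is continuous off the sphere $\{y:|y-v|=L(s_n)\}$. The bound \eqref{e:dom} and dominated convergence finish the proof.
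\end{proof}

In the rest of this section, a relation between kernels is understood to hold for every $t$ and $x$ and almost every $y$, unless we say otherwise. By Fubini's theorem, $\circledast$ preserves inequalities of this kind. Define
\[
T_0:=0,\qquad T_{n+1}:=\inf\{s>T_n:|X_s-X_{s-}|>\ell(s-T_n)\}.
\]
Since $\int_0^1\mu(|w|>\ell(s))\,ds<\infty$, the infima are attained and the increments $T_{n+1}-T_n$ are positive. They are independent and identically distributed, so $T_n\to\infty$. Let $\hat p_n(t,x,\cdot)$ be a jointly measurable density of
\[
\P_x(X_t\in\cdot\,,\ t<\tau_D,\ T_n\le t<T_{n+1}).
\]
The L\'evy system formula and the strong Markov property at $T_1$ give
\begin{equation}\label{e:renew}
\hat p_{n+1}=\hat p_0\circledast\hat p_n,\qquad p_D=\sum_{n\ge0}\hat p_n=\hat p_0+\hat p_0\circledast p_D .
\end{equation}

\begin{lemma}\label{L:renew}
\begin{enumerate}
\item[\rm(i)] $\hat p_n\circledast p_D\le p_D$ for every $n\ge0$.
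\item[\rm(ii)] There is a structural integer $N_1$ such that, if $t\le t_1$ and $m=\varrho(x,y)<\infty$, then
\[
p_D(t,x,y)\le2\sum_{n<N_1m}\hat p_n(t,x,y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a Borel set $E$, let $g(s,v):=\int_Ep_D(s,v,y)\,dy$, which vanishes for $v\notin D$. By the L\'evy system formula,
\[
\int_E(\hat p_n\circledast p_D)(t,x,y)\,dy
=\E_x\sum_{s<t}\1_{\{T_n<s\le T_{n+1}\wedge\tau_D\}}\1_{\{|X_s-X_{s-}|>\ell(s)\}}\,g(t-s,X_s).
\]
Since $\ell(s)\ge\ell(s-T_n)$, only $s=T_{n+1}$ can contribute to the sum. By the strong Markov property at $T_{n+1}$, the expectation is at most $g(t,x)$.

(ii) By \eqref{e:renew} and Proposition \ref{P:upper}, $\hat p_n\le C^{n+1}\bar p_n$. Take $N_1\ge N(C)$ with $\kappa N_1/2\ge K+1$. Lemmas \ref{L:tail} and \ref{L:lower}(ii) then give $\sum_{n\ge N_1m}\hat p_n\le\frac12p_D$.
\end{proof}

Let $p^\ell(s,x,\cdot)$ be the density of $X^D_s$ on the event that no jump in $[0,s]$ is longer than $\ell$. For fixed $\ell$ these kernels form a semigroup, and they are symmetric almost everywhere by time reversal. Note that $\hat p_0(t,x,y)\le p^{\ell(t)}(t,x,y)$.

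\begin{lemma}\label{L:far}
For every $M\ge1$ there is $t_M>0$, depending only on $M$ and the structural parameters, such that, for $0<s\le t\le t_M$ and $|x-y|>L(t)$,
\[
p^{\ell(t)}(s,x,y)\le V(x)V(y)(t/m)^{Mm},\qquad m=\varrho(x,y).
\]
The right side is read as $0$ if $m=\infty$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(t)$, and assume $3\ell\le r_1\wedge r_3$. Let $\sigma_0:=0$, and let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which $X$ leaves $B(X_{\sigma_i},\ell)$. Suppose that up to time $s'$ the path stays in $D$ and has no jump longer than $\ell$. Then $\sigma_i>s'$ implies $\varrho_{3\ell}(x,X_{s'})\le i$. As $\sigma_i\to\infty$, this settles the case $m=\infty$.

Let $H$ be a large integer, to be chosen. We have
\[
\varrho_{3\ell}(x,y)\ge\frac{L(t)}{3\ell}\qquad\text{and}\qquad\varrho_{3\ell}(x,y)>(m-1)\Big\lfloor\frac{r_3}{3\ell}\Big\rfloor .
\]
Hence $\varrho_{3\ell}(x,y)\ge2(Hm+2)$ once $t$ is small in terms of $H$. So every $u\in D$ satisfies $\varrho_{3\ell}(x,u)\ge Hm+2$ or $\varrho_{3\ell}(y,u)\ge Hm+2$.

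By (F2), $\E e^{-\lambda\sigma_1}\le C/(\lambda\ell^\alpha)$. Taking $\lambda=i/s$ gives $\P(\sigma_i\le s)\le(Cs/(i\ell^\alpha))^i$. By the strong Markov property at $\sigma_1$ and \eqref{e:exit},
\[
\int_{\{\varrho_{3\ell}(x,u)\ge Hm+2\}}p^\ell(s/2,x,u)\,du\le\P_x(\sigma_1<\tau_D)\,\P(\sigma_{Hm}\le s)
\le\frac{CV(x)}{\sqrt t}\Big(\frac{Cs}{Hm\ell^\alpha}\Big)^{Hm}.
\]
Also $p^\ell(s/2,u,y)\le Cs^{-1/2-d/\alpha}V(y)$ by Proposition \ref{P:upper}. The same bounds hold with $x$ and $y$ exchanged. The semigroup property therefore gives
\[
p^\ell(s,x,y)\le CV(x)V(y)\,t^{-1/2}s^{-1/2-d/\alpha}\Big(\frac{Cs}{Hm\ell^\alpha}\Big)^{Hm}.
\]
For large $H$ the right side increases with $s$, and at $s=t$ it is at most $CV(x)V(y)t^{-1-d/\alpha}(t^{1-\beta'}/m)^{Hm}$. It remains to choose $H$ large in terms of $M$.
\end{proof}

\subsection{Proof of Theorem \ref{T:1}}

\begin{proof}
(i) Take $t_0\le t_1$ with $L(t_0)<r_3$. It will be decreased below. All times are at most $t_0$.

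\smallskip
\textbf{Step 1. The lower bound.} By Lemma \ref{L:lower}(i), $q_0\le Cp_D$, and $\varrho=1$ wherever $q_0>0$. Lemma \ref{L:renew}(ii) gives $q_0\le2C\sum_{n<N_1}\hat p_n$. Then Lemma \ref{L:renew}(i) gives $q_0\circledast p_D\le C_*p_D$ with $C_*:=2CN_1$. By induction,
\begin{equation}\label{e:qn}
q_n\le C_*^{n+1}p_D,\qquad n\ge0 .
\end{equation}
This holds for every $y$: for $n=0$ by Lemma \ref{L:lower}(i), and for $n\ge1$ by continuity. The lower bound follows for any $C_1\ge2C_*$.

\smallskip
\textbf{Step 2. The upper bound.} Let $f(t,x,y):=\hat p_0(t,x,y)\1_{\{|x-y|>L(t)\}}$. By Proposition \ref{P:upper}, $\hat p_0\le Cq_0+f$. Apply Lemma \ref{L:far} with $M=K+2$, and then Lemmas \ref{L:lower}(ii) and \ref{L:renew}(ii). With $m=\varrho(x,y)<\infty$, we obtain
\[
f\le t_0\,m^{-2}p_D\le2t_0\,m^{-2}\sum_{n<N_1m}\hat p_n\le2t_0N_1^2\sum_{n\ge0}\frac{\hat p_n}{(n+1)^2}.
\]
The last bound does not involve $m$, and it also holds when $m=\infty$. Decrease $t_0$ so that its coefficients have sum at most $1/4$. By Lemma \ref{L:renew}(i), $f+f\circledast p_D\le\frac12p_D$. Since $p_D$ is finite, \eqref{e:renew} now gives
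\[
p_D\le2C\,(q_0+q_0\circledast p_D).
\]
Take $C_1\ge2C$ and iterate, starting from $p_D\le C_1\bar p$. For every $N$ we get
\begin{equation}\label{e:iter}
p_D\le\sum_{n<N}C_1^{n+1}q_n+C_1^{N+1}\bar p_N .
\end{equation}
For large $N$, Lemma \ref{L:tail} bounds the last term by $V(x)V(y)(t/N)^{\kappa N/2}$. After this replacement the right side is upper semicontinuous in $y$, so the inequality holds for every $y$. Let $N\to\infty$. The series converges by Lemma \ref{L:tail}.

\smallskip
(ii) The lower bound follows from \eqref{e:qn}. For the upper bound we may assume $m_D(x,y)<\infty$, by (F5). Fix a large $N$ with $\kappa N/2\ge K_D+1$. By Lemma \ref{L:lower}(iii), for small $t$ the remainder $V(x)V(y)(t/N)^{\kappa N/2}$ is at most $\frac12p_D(t,x,y)$, and it can be absorbed on the left of \eqref{e:iter}.

\smallskip
(iii) Fix a small $s<T$. By (F5), Lemma \ref{L:lower}(iii) and Proposition \ref{P:upper}, $p_D(s,x,y)\asymp V(x)V(y)$. The operator with this kernel is compact and positivity improving, so $\lambda_1$ has a positive eigenfunction $\varphi$. The eigenvalue equation at time $s$ shows that $\varphi\asymp V\asymp\delta^{\alpha/2}$. For $t\ge T$,
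\[
p_D(t,x,y)=\int_Dp_D(s,x,u)p_D(t-s,u,y)\,du\asymp\varphi(x)\int_D\varphi(u)p_D(t-s,u,y)\,du=e^{-\lambda_1(t-s)}\varphi(x)\varphi(y).
\qedhere
\]
\end{proof}

\begin{rem}\label{R:unb}
Using Lemma \ref{L:lower}(ii) in the proof of part (ii) gives a finite sum in unbounded sets too. There are structural $N$ and $C$ such that, for $t\le t_0$ and $m=\varrho(x,y)<\infty$,
\[
C^{-m}\sum_{n\le Nm}q_n(t,x,y)\le p_D(t,x,y)\le C^m\sum_{n\le Nm}q_n(t,x,y).
\]
\end{rem}

\section{Sums over chains}\label{S:4}

In this section $r=t^{1/\alpha}$. We write $W^+_{N,A}$ for the sum \eqref{e:W} with $E=\{u:\dist(u,D)\le Ar\}$, and $W^-_{N,A}$ for the sum with $E=\{\delta\ge r\}$. By Proposition \ref{P:chain}, for all $N,A$ and small $t$,
\begin{equation}\label{e:Wlow}
p_D(t,x,y)\ge c(N,A)\,\Psi(t,x)\Psi(t,y)\,W^-_{N,A}(t,x,y).
\end{equation}

\subsection{Upper bound estimates}

\begin{prop}\label{P:W}
For every $M\ge1$ there are $N,A,C$ such that, for all small $t$ and all $x,y\in D$,
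\[
p_D(t,x,y)\le C\,\Psi(t,x)\Psi(t,y)\big(W^+_{N,A}(t,x,y)+t^M\big).
\]
\end{prop}

\begin{proof}
Constants may depend on $M$. Let $\ell=\ell(t)$ and $J=J_t$, and let $P^\ell_s$ be the operator with kernel $p^\ell(s,\cdot,\cdot)$. Cutting the path at the jumps longer than $\ell$ gives, for almost every $y$,
\[
p_D(t,x,y)=\sum_{n\ge0}\int_{\Delta_n}I_n\,ds,\qquad I_n:=\big(P^\ell_{s_0}J\cdots P^\ell_{s_{n-1}}J\,p^\ell(s_n,\cdot,y)\big)(x).
\]
The term $n=0$ is $p^\ell(t,x,y)$. We call the $n+1$ factors $p^\ell$ \emph{stays}. Each stay is bounded by $p$. By Proposition \ref{P:upper}, we may keep in addition the factor $\Phi:=\Psi(s_0,x)\Psi(s_n,y)$. Since $\Psi(s,\cdot)\le\sqrt{t/s}\,\Psi(t,\cdot)$ for $s\le t$,
\begin{equation}\label{e:Phi}
\int_{\Delta_n}\Phi\,ds\le\frac{\pi t^n}{(n-1)!}\,\Psi(t,x)\Psi(t,y),\qquad n\ge1 .
\end{equation}
In each step below we bound one stay by the supremum of its kernel, the factors before it in $L^\infty$, and the factors after it in $L^1$.

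\smallskip
\textbf{Step 1. Many jumps.} Taking the supremum in the longest stay gives $I_n\le C^{n+1}\Phi\,t^{-\beta'n-d/\alpha}$. Choose $n_0$ with $(1-\beta')n_0\ge M+d/\alpha$. By \eqref{e:Phi}, the terms with $n>n_0$ contribute at most $C\Psi(t,x)\Psi(t,y)t^M$.

\smallskip
\textbf{Step 2. A stay that moves far.} Let $n\le n_0$. By Lemma \ref{L:far} and $V\le\Psi(s,\cdot)$, the part of $I_n$ in which some stay moves by more than $L(t)$ is at most $C\Phi\,t^{M-\beta'n}$. It also contributes at most $C\Psi(t,x)\Psi(t,y)t^M$.

\smallskip
\textbf{Step 3. The remaining part.} Partition $\R^d$ into the cells $a+[0,r)^d$, $a\in r\Z^d$, and put
\[
\Pi(a,b):=\prod_{j=1}^d\big(1+|a^{(j)}-b^{(j)}|/r\big)^{-1-\alpha}.
\]
Restrict the $i$-th stay to start in the cell of $a_i$ and to end in the cell of $b_i$. By \eqref{e:p}, its norm on $L^1$ and on $L^\infty$ is then at most $C\Pi(a_i,b_i)$. The longest stay has kernel at most $Cr^{-d}\Pi(a_i,b_i)$. The restricted jump operator vanishes unless $b_i$ and $a_{i+1}$ differ in at most one coordinate. As $\ell\ge r$, its norms are at most $Ct^{-1}\Pi(b_i,a_{i+1})$. So this choice of cells contributes to $I_n$ at most
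\begin{equation}\label{e:cells}
C\Phi\,t^{-n}r^{-d}\prod_{i=0}^n\Pi(a_i,b_i)\prod_{i=0}^{n-1}\Pi(b_i,a_{i+1}).
\end{equation}

If the contribution is non-zero, the cells of $a_i$ and $b_i$ contain points of $D$ at distance at most $L(t)=r^\beta$. By Lemma \ref{L:flat}, some direct chain between these points lies within $A_2r$ of $D$. Rounding each coordinate down to $r\Z$ gives a direct chain from $a_i$ to $b_i$ within $Ar$ of $D$, where $A:=A_2+\sqrt d$. Its weight is $\Pi(a_i,b_i)$.

Concatenate these chains, and add zero steps to reach $N:=(n_0+1)(d+1)$ steps. For fixed $n$, different choices of cells give different chains, and the weight of each chain is the product in \eqref{e:cells}. These chains start in the cell of $x$ and end in the cell of $y$. They are therefore counted in $W^+_{N,A}(t,x,y')$ whenever $|y'-y|\le r$. By \eqref{e:Phi}, the asserted bound holds for almost every $y\in B(y',r)\cap D$, with $W^+_{N,A}(t,x,y')$ on the right. Let $y\to y'$ and use the continuity of $p_D$.
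\end{proof}

\begin{lemma}\label{L:point}
Let $x,y\in D$ differ in every coordinate, and let $n\ge d$ be an integer. The following hold for small $t$, with constants that may depend on $x,y,n$ and $D$.
\begin{enumerate}
\item[\rm(i)] If $m_D(x,y)=n$, then $p_D(t,x,y)\ge ct^n$.
\item[\rm(ii)] If $m_{\overline D}(x,y)\ge n$, and either $D$ is bounded or $n=d+1$, then $p_D(t,x,y)\le Ct^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a chain in $D$ from $x$ to $y$ with $n$ steps. It uses every direction. Call a step free if it is not the last one in its direction. Change the $n-d$ free steps by multiples of $r$, up to a small fixed size, and adjust the other $d$ steps to keep the endpoint. We obtain at least $cr^{d-n}$ chains at a fixed distance from $D^c$, and they are $r$-separated. Each has weight at least $cr^{n(1+\alpha)}$. Apply Proposition \ref{P:chain}.

(ii) Take $N$ and $A$ from Proposition \ref{P:W} with $M=n$. Call a step long if its length is at least $\eps$. If $\eps$ is small and $r\le\eps$, every chain counted in $W^+_{N,A}$ has a long step in each direction.

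We claim that, for $\eps$ small enough, every such chain has at least $n$ long steps. If not, take counterexamples with $r\le\eps\to0$. They stay in a bounded set. This is clear if $D$ is bounded. If $n=d+1$, it holds because there is exactly one long step in each direction. A limit point is then a chain in $\overline D$ from $x$ to $y$ with fewer than $n$ non-zero steps, which is a contradiction.

Now fix $z_0$, $z_N$, the directions of all steps, and the positions of $n$ long steps that include one in each direction. The number of such choices is bounded. One long step in each direction is determined by the other steps, and has weight $O(r^{1+\alpha})$. Summing over each of the other $n-d$ long steps gives $O(r^\alpha)$. Summing over each remaining step gives $O(1)$. Hence
\[
W^+_{N,A}(t,x,y)\le Cr^{-d}\,r^{d(1+\alpha)}\,r^{(n-d)\alpha}=Ct^n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T:2}}

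\begin{proof}
(Necessity.) The pairs $(x,y)\in D\times D$ with no direct chain in $\overline D$ form an open set. If $\bf(H)$ fails, some such pair differs in every coordinate, and then $m_{\overline D}(x,y)\ge d+1$. By Lemma \ref{L:point}(ii), $p_D(t,x,y)=O(t^{d+1})$ as $t\to0$, whereas $\bar p(t,x,y)\asymp t^d$.

\smallskip
(Sufficiency.) The upper bound is Proposition \ref{P:upper}. Assume $\bf(H)$, and let $t$ be small. Lemma \ref{L:flat}, applied to two equal points, gives $x^*,y^*\in\{\delta\ge r\}$ within $A_2r$ of $x$ and $y$ respectively.

Choose $x'$ and $y'$ independently and uniformly in the cubes of side $r/\sqrt d$ centered at $x^*$ and $y^*$. Both points lie in $D$. Consider the $2^d$ points obtained by taking some coordinates from $x'$ and the others from $y'$. Each is uniformly distributed in a cube of the same size. By (G3), there is a structural $\eps>0$ such that, with positive probability, all of them are at distance more than $\eps r$ from $\partial D$.

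Fix such $x'$ and $y'$. The direct chain $z$ from $x'$ to $y'$ given by $\bf(H)$ then lies in $\{\delta\ge\eps r\}$. Moreover $r^{-d}\wt_r(z)\asymp p(t,x',y')\asymp p(t,x,y)$. By Proposition \ref{P:chain}, $p_D\ge c\bar p$ up to a structural time.

It remains to double the time range repeatedly, as in \cite{CHZ}. Suppose that $p_D\ge c\bar p$ for $t\le t'$, and let $t\in[t'/2,t']$. By Lemma \ref{L:flat}, there is a ball $B\subset\{\delta\ge r_2/2\}$ of radius $r_2/2$ whose center is within $A_2r_2$ of $x$. By \eqref{e:p},
\[
p_D(2t,x,y)\ge c\int_B\bar p(t,x,u)\,\bar p(t,u,y)\,du\ge c(t')\,\bar p(2t,x,y).\qedhere
\]
\end{proof}

\begin{rem}\label{R:plane}
For $d=2$, condition $\bf(H)$ implies $\bf(H_\gamma)$ with $\gamma=1/\sqrt2$. Indeed, let $\delta(x)\wedge\delta(y)\ge s$. Consider the open squares of side $\sqrt2\,s$ centered at $(x^{(1)},y^{(2)})$ and $(y^{(1)},x^{(2)})$. Suppose that they contain points $(u^{(1)},v^{(2)})$ and $(v^{(1)},u^{(2)})$ outside $\overline D$. Then $u\in B(x,s)$ and $v\in B(y,s)$ violate $\bf(H)$. So one of the squares lies in the interior of $\overline D$, which is $D$.
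\end{rem}

\subsection{Proofs of Theorem \ref{T:3} and Corollary \ref{C:4}}

\begin{lemma}\label{L:push}
Let $D$ be bounded and satisfy $\bf(T)$. For all $N$ and $A$ there is $A'$ such that the following holds for small $r$ and all $\omega\in\{1,\dots,d\}^N$. If $z\in Z_\omega$ lies within $Ar$ of $D$, there is $z'\in Z_\omega$ in $\{\delta\ge r\}\cap r\Z^d$ with $\max_i|z_i-z_i'|\le A'r$.
\end{lemma}

\begin{proof}
Fix $\omega$ and a chain $\bar z\in Z_\omega$ in $\overline D$. Take $\zeta$ from $\bf(T)$, scaled so that $\langle\zeta_i,\n(\bar z_i)\rangle>A+\sqrt d+2$ whenever $\bar z_i\in\partial D$.

In the chart at such a point $\bar z_i$, the height above the graph is a $C^1$ function with gradient $\n(\bar z_i)$ at $\bar z_i$. Its ratio to the signed distance from $\partial D$ tends to $1$ at $\bar z_i$. Hence there is a neighborhood of $\bar z$ in $Z_\omega$ with the following property for small $r$: if $z$ belongs to it and lies within $Ar$ of $D$, then $z+r\zeta$ lies in $\{\delta\ge(1+\sqrt d)r\}$.

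By compactness, finitely many of these neighborhoods cover all chains of $Z_\omega$ close enough to $\overline D$. Let $z'$ be $z+r\zeta$ with every coordinate rounded down to $r\Z$. Rounding preserves $Z_\omega$ and moves each point by at most $\sqrt d\,r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
(i) On lattice chains, the map $z\mapsto z'$ of Lemma \ref{L:push} has fibers of bounded size, and it changes weights by bounded factors. So, for all $N$ and $A$ and small $t$,
\begin{equation}\label{e:sandwich}
W^D_{N,A}\le W^+_{N,A}\le CW^-_{N,A+A'}\le CW^D_{N,A+A'} .
\end{equation}
Together with \eqref{e:Wlow}, this proves the lower bound for any $N$ and $A$.

For the upper bound we may assume $m_D(x,y)<\infty$, by (F5). Lemma \ref{L:lower}(iii) then gives $p_D(t,x,y)\ge\Psi(t,x)\Psi(t,y)t^{K_D+1}$. Apply Proposition \ref{P:W} with $M=K_D+2$, absorb the error term, and use \eqref{e:sandwich}.

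\smallskip
(ii) If $D$ is convex, fix $o\in D$ and take $\zeta_i:=o-z_i$.

The second assertion is a Sard theorem for the minimum of finitely many smooth functions; compare \cite{BDD}. We give the short argument. Almost every $c$ is a regular value of $F$. For such $c$, the set $D=\{F>c\}$ is smooth and $\n=\nabla F/|\nabla F|$. Define $f_i(z):=F(z_i)$ on $Z_\omega$.

Suppose that $\bf(T)$ fails at $z\in Z_\omega$. By the separation theorem, $0$ is a convex combination of the differentials $df_i(z)$ with $z_i\in\partial D$. By Carath\'eodory's theorem, we can use a set $I$ of these indices for which the differentials are affinely independent.

Let $M_{\omega,I}$ be the set of points of $Z_\omega$ at which the functions $f_i$, $i\in I$, are equal and have affinely independent differentials. It is a smooth manifold, and the common value $f$ of the $f_i$ is a smooth function on it. On the tangent space at $z$, the forms $df_i(z)$ coincide and have a vanishing convex combination. So $z$ is a critical point of $f$, with value $c$. There are countably many pairs $(\omega,I)$, so by Sard's theorem these values $c$ form a null set.
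\end{proof}

\begin{proof}[Proof of Corollary \ref{C:4}]
The two bounds follow from (F5) and Lemma \ref{L:point}. Assume $\bf(T)$, and let $\omega$ contain every direction. Then the linear map $z\mapsto(z_0,z_N)$ from $Z_\omega$ to $\R^{2d}$ is onto. Let $O_\omega$ and $C_\omega$ be the images of the chains in $D$ and in $\overline D$ respectively.

By Lemma \ref{L:push}, for every point of $C_\omega$ and all small $r$, the set $O_\omega$ contains a ball of radius $cr$ within distance $Cr$ of that point. So the compact set $C_\omega\setminus O_\omega$ has no Lebesgue density point, and it is null. Every pair that differs in all coordinates and has $m_{\overline D}<m_D$ belongs to one of these countably many null sets.
\end{proof}

\section{Examples}\label{S:5}

The first example shows that Theorem \ref{T:2} covers smooth sets to which the results of \cite{CHZ,KW} do not apply. The second shows the orders that can occur at exceptional pairs in Corollary \ref{C:4}.

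\begin{exm}\label{E:balls}
Let $B_1,B_2\subset\R^3$ be the open unit balls centered at $(4,0,-1)$ and $(0,4,1)$, and let $D:=\R^3\setminus(\overline{B_1}\cup\overline{B_2})$.
\end{exm}

\noindent\textbf{Claim:} $D$ satisfies $\bf(H)$, but it does not satisfy $\bf(H_\gamma)$ for any $\gamma$.

\begin{proof}[Proof of the Claim]
Every direct chain from $(0,0,0)$ to $(4,4,0)$ passes through $(4,0,0)$ or $(0,4,0)$. Both points lie on $\partial D$, so $\bf(H_\gamma)$ fails.

Let $x,y\in D$, and consider the vertices of the box that they span. We need a direct chain that avoids $B_1\cup B_2$. Suppose first that one ball contains no vertex, and let $o$ be the center of the other. Make the steps that increase $|u^{(j)}-o^{(j)}|$ first. The resulting chain stays at distance at least $|x-o|\wedge|y-o|>1$ from $o$.

Suppose next that there are vertices $v_1\in B_1$ and $v_2\in B_2$. The two balls have disjoint projections on each axis, so $v_1$ and $v_2$ differ in every coordinate. Any other vertex shares a coordinate with $v_1$ and a coordinate with $v_2$, and so it lies in neither ball. The three cyclic orders of the coordinates give three direct chains with no common intermediate vertex. One of them avoids both $v_1$ and $v_2$.
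\end{proof}

\begin{exm}\label{E:strip}
Let $D\subset\R^2$ be a bounded smooth convex open subset of the strip $\{|u^{(1)}-u^{(2)}|<1\}$ that agrees with the strip inside $B(0,10)$. This is a tilted rounded rectangle, as in \cite[Example 6.2]{CHZ}. Let $x=(0,0)$ and $y=(5/2,2)$.
\end{exm}

\noindent\textbf{Claim:} As $t\to0$,
\[
p_D(t,x,y)\asymp\begin{cases}t^4,&\alpha<1,\\ t^4\log(1/t),&\alpha=1,\\ t^{3+1/\alpha},&\alpha>1.\end{cases}
\]

\begin{proof}[Proof of the Claim]
Let $r=t^{1/\alpha}$ and $\Sigma:=\sum_{1\le j\le1/r}j^{-\alpha}$. The claim says that $p_D(t,x,y)\asymp t^3r\Sigma$.

For the lower bound, apply Proposition \ref{P:chain} to the chains
\[
x,\quad(0,jr),\quad(1+ir,jr),\quad(1+ir,2),\quad y,\qquad\text{where }2\le i\le j-2\text{ and }j\le\frac1{2r}.
\]
They lie in $\{\delta\ge r\}$, and each has weight at least $cj^{-1-\alpha}r^{3+3\alpha}$. Summing over $i$ and $j$ gives $p_D(t,x,y)\ge ct^3r\Sigma$.

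For the upper bound we use Theorem \ref{T:3}. The only chain in $\overline D$ from $x$ to $y$ with at most three steps is $x,(1,0),(1,2),y$. Argue by compactness as in Lemma \ref{L:point}(ii). For small $\eps$ and $r\le\eps$, every chain counted in $W^D_{N,A}$ has either at least four steps of length at least $\eps$, or exactly three, in the order horizontal, vertical, horizontal. By the count in that lemma, chains of the first kind contribute $O(t^4)$, and $t^4\le Ct^3r\Sigma$.

For a chain of the second kind, let $s$ be the total length of the short steps, and let $ae_1$ be the first long step. After the first and second long steps, the chain is within $O(s+r)$ of $(a,0)$ and $(a,2)$ respectively. Since it lies in the strip, $|a-1|\le C(s+r)$. Given the endpoints and the short steps, there are thus $O(1+s/r)$ choices for $a$, and the other two long steps are determined. Summing $1+s/r$ against the weights of the short steps gives $O(\Sigma)$. These chains therefore contribute $O(r^{-2}r^{3+3\alpha}\Sigma)=O(t^3r\Sigma)$.
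\end{proof}

\end{document}
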